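\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\nh}{\widehat{\nabla}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Elastic inclusions of unbounded contrast]{Small volume asymptotics for
anisotropic elastic inclusions of unbounded contrast: the exact range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the boundary displacement of an anisotropic elastic body in $\RR^d$
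containing small inclusions of arbitrary shape, whose stiffness and compliance tend
to zero in $L^1$ and are bounded in $L^p$ and $L^q$ respectively. For bounded
contrast, Beretta, Bonnetier, Francini and Mazzucato expressed the first order
perturbation by means of an elastic moment tensor. We show that such a formula holds
for all inclusions in our class if and only if $d=2$, or $1/p+1/q<2/(d-1)$, or $d=3$
and $(p,q)=(\infty,1)$, and we estimate the remainder. In all other cases we exhibit
tubular inclusions for which no moment tensor exists. In dimensions two and three
our arguments also answer a question of Capdeboscq and Ong on the conductivity
equation.
\end{abstract}

\maketitle

\section{Introduction}

Consider an elastic body that fills a bounded smooth domain $\Omega\subset\RR^d$,
$d\ge2$, and has elasticity tensor $\CC_0$. A traction $\psi$ produces the
displacement $U$ given by
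\begin{equation}\label{U}
\dive(\CC_0\nh U)=0\ \text{ in }\Omega,\qquad (\CC_0\nh U)\nu=\psi\ \text{ on }\partial\Omega .
\end{equation}
If the material is altered on a small set $\omega_n$, the tensor becomes $\CC_n$ and
the displacement $u_n$ solves
\begin{equation}\label{un}
\dive(\CC_n\nh u_n)=0\ \text{ in }\Omega,\qquad (\CC_n\nh u_n)\nu=\psi\ \text{ on }\partial\Omega .
\end{equation}
We are interested in expansions of the form
\begin{equation}\label{rep}
(u_n-U)(y)=\delta_n\int_\Omega\MM(x)\nh U(x):\nh N(x,y)\,d\mu_x+o(\delta_n),\qquad y\in\partial\Omega,
\end{equation}
where $\delta_n$ measures the size of the inclusions, the probability measure $\mu$
records their limiting position, $N$ is the Neumann matrix of the background, and the
elastic moment tensor $\MM$ does not depend on $\psi$.

For the conductivity equation, \eqref{rep} is due to Capdeboscq and Vogelius
\cite{CV}. For anisotropic elasticity it is the main theorem of Beretta, Bonnetier,
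Francini and Mazzucato \cite[Theorem 2.1]{BBFM}. In both papers $\omega_n$ is any
measurable set away from the boundary, $\delta_n=|\omega_n|$, and the inclusions
consist of a fixed material. Expansions that are uniform in the contrast are known
for special geometries: see \cite{NV,DV} for conductivity and \cite{AKKL} for the
Lam\'e system.

For general sets and unbounded contrast, the best result we know is that of
Capdeboscq and Ong \cite{CO}. It concerns the conductivity equation and uses the
maximum principle. There $\delta_n$ is comparable to the integral over $\omega_n$ of
the norms of the conductivity and of its inverse. Besides $\delta_n\to0$, two
hypotheses are made. At each point the conductivity must lie above or below that of
the background, as a quadratic form. Also, if conducting inclusions are present, one
of three extra conditions must hold: an $L^p$ bound on the conductivity with $p>d$;
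for $d=2$, an $L^p$ bound on its inverse with $p>2$; or an $L^p$ bound on the
conductivity with $p>d/2$ together with a separation of the two kinds of inclusions.
Whether any such condition is necessary is left open in \cite{CO}.

In this paper we adopt the scale $\delta_n$ of \cite{CO} and find all pairs $(p,q)$
such that \eqref{rep} holds in elasticity whenever $\CC_n$ is bounded in $L^p$ and
$\CC_n^{-1}$ in $L^q$. We assume no ordering, regularity or separation of the
inclusions. In the plane, $\delta_n\to0$ is enough by itself. For $d\ge3$ the formula
holds if $1/p+1/q<2/(d-1)$. It fails for every other pair, with one exception: for
$d=3$ it holds when $(p,q)=(\infty,1)$.

As in \cite{CV,BBFM}, the point is to show that the product of a stress corrector and
a strain corrector is $o(\delta_n)$ in the sense of distributions. We deduce this
from a multiplicative div-curl inequality. For $d\ge3$ its proof selects good
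hypersurfaces, an idea we take from the div-curl lemma of Briane and Casado-D\'iaz
\cite{BC}. The same idea leads to the threshold $2/(d-1)$ in the regularity theory of
Bella and Sch\"affner \cite{BS}. When $q=1$ the strain is controlled only in $L^1$,
where Korn's inequality is false \cite{Or}, and other tools are required. For $d=3$
we prove a Korn--Sobolev inequality with mixed norms. For $d=2$ we use Tolsa's
theorems on analytic capacity \cite{To03} to build test functions that vary little
where the displacement is large.

Section 2 contains the statements. The expansion is proved in section 3, and section
4 gives symmetry and bounds for $\MM$. The counterexamples are constructed in section
5. The two inequalities just mentioned, which are independent of the rest, are proved
in the appendices.

\section{Notations, assumptions and main results}

\begin{nota}
We write $\Sym$ for the symmetric $d\times d$ matrices, with scalar product $A:A'$
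and norm $|A|$, and $\nh u=\frac12(\nabla u+\nabla u^T)$. Fourth order tensors are
regarded as linear maps of $\Sym$, so that fully symmetric means self-adjoint.
Inequalities between them refer to quadratic forms, and $\II$ is the identity of
$\Sym$. The canonical basis of $\RR^d$ is $(\ee_i)$, and $1/\infty=0$.
\end{nota}

Let $\CC_0\in C^{1,\alpha}(\overline\Omega)$, $0<\alpha<1$, be fully symmetric, with
$\CC_0\ge\lambda_0\II$ for some $\lambda_0>0$. Fix a compact set $K\subset\Omega$,
and put $d_0=\dist(K,\partial\Omega)$ and $K_1=\{x:\dist(x,K)\le d_0/2\}$.

An \emph{inclusion} consists of a measurable set $\omega\subset K$ with $|\omega|>0$,
a measurable fully symmetric tensor $\CC$, and functions $a,b\in L^\infty(\omega)$
with $a,b\ge1$, such that
\begin{equation}\label{ab}
\CC=\CC_0\ \text{ in }\Omega\setminus\omega,\qquad b^{-1}\II\le\CC\le a\,\II\ \text{ in }\omega .
\end{equation}
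Its size is $\delta=\int_\omega(a+b)\,dx\ge|\omega|$. The boundedness of $a$ and $b$
is only qualitative; it makes \eqref{un} well posed. We consider sequences of
inclusions such that, for some $p,q\in[1,\infty]$ and $\Lambda<\infty$,
\begin{equation}\label{hyp}
\tfrac12\ge\delta_n\to0,\qquad \|a_n\|_{L^p(\omega_n)}+\|b_n\|_{L^q(\omega_n)}\le\Lambda ,
\end{equation}
and, as can be arranged by extraction,
\begin{equation}\label{mu}
\delta_n^{-1}(a_n+b_n)\chi_{\omega_n}\,dx\to d\mu\quad\text{weakly$^*$ in }(C(\overline\Omega))'.
\end{equation}

Tractions $\psi\in H^{-1/2}(\partial\Omega)$ are assumed to annihilate the
infinitesimal rigid motions, and \eqref{U}, \eqref{un} are solved in
\[
\tilde H=\Big\{v\in H^1(\Omega;\RR^d):\ \int_{\partial\Omega}v\,dS=0,\ \int_\Omega(\nabla v-\nabla v^T)\,dx=0\Big\}.
\]
This space contains $H^1_0(\Omega;\RR^d)$, and by Korn's inequality
$\|v\|_{H^1}\le C\|\nh v\|_{L^2}$ on it. For $P\in L^2(\Omega;\Sym)$ let
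$\GG P\in\tilde H$ be defined by
\begin{equation}\label{G}
\int_\Omega(\CC_0\nh\GG P+P):\nh v\,dx=0\qquad\text{for all }v\in H^1(\Omega;\RR^d).
\end{equation}
We use two standard properties of the Neumann matrix. First, $\nh N(\cdot,y)$ is
bounded in $C^1(K_1)$ uniformly for $y\in\partial\Omega$. Second, if $P$ is supported
in $K_1$, then
\begin{equation}\label{N}
(\GG P)(y)=\int_\Omega P(x):\nh N(x,y)\,dx,\qquad y\in\partial\Omega .
\end{equation}
This identity is read column by column, and it fixes our sign convention for $N$.

We call $(p,q)\in[1,\infty]^2$ \emph{admissible} in the following three cases, to
each of which we attach a rate $\kappa(\delta)$:
\[
\begin{array}{lll}
\text{(i)}&d=2,&\kappa(\delta)=\delta^{1/2}|\log\delta|;\\[3pt]
\text{(ii)}&d\ge3\text{ and }\theta:=\frac2{d-1}-\frac1p-\frac1q>0,\qquad&\kappa(\delta)=\delta^{\theta/4};\\[3pt]
\text{(iii)}&d=3\text{ and }(p,q)=(\infty,1),&\kappa(\delta)=\delta^{1/4}|\log\delta|^{1/2}.
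\end{array}
\]

\begin{teo}\label{main}
Let $(p,q)$ be admissible and assume \eqref{hyp} and \eqref{mu}. There are a
subsequence and a tensor $\MM\in L^2(\Omega,d\mu)$, both independent of $\psi$, for
which \eqref{rep} holds uniformly for $y\in\partial\Omega$ and
$\|\psi\|_{H^{-1/2}}\le1$.

Moreover, the tensors $\MM_n$ defined in \eqref{Mdef}, which do not depend on $\psi$,
satisfy for every $n$ and $y\in\partial\Omega$
\begin{equation}\label{quant}
\Big|(u_n-U)(y)-\int_{\omega_n}\MM_n\nh U:\nh N(\cdot,y)\,dx\Big|\le C\,\delta_n\,\kappa(\delta_n)\,\|\psi\|_{H^{-1/2}},
\end{equation}
where $C$ depends only on $\Omega$, $K$, $\CC_0$, $p$, $q$ and $\Lambda$.
\end{teo}

\begin{teo}\label{sharp}
Suppose that $(p,q)$ is not admissible. Let $\Omega=B_3(0)$, $K=\overline{B_2(0)}$ and
$\CC_0=\II$. There is a sequence of inclusions satisfying \eqref{hyp} and \eqref{mu}
such that no subsequence and no tensor $\MM\in L^1(\Omega,d\mu)$ make \eqref{rep}
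true for all smooth $\psi$ and all $y\in\partial\Omega$.
\end{teo}

Theorem 2.1 of \cite{BBFM} is contained in the case of constant $a_n=a$ and $b_n=b$.
For $d=2$ one may take $p=q=1$, and then the second condition in \eqref{hyp} follows
from the first. Note that cavities and rigid inclusions, which would have
$\delta=\infty$, are not covered.

\section{Proof of Theorem \ref{main}}

Until subsection \ref{end} we work with a single inclusion of size $\delta\le1/2$.
Constants depend only on $\Omega$, $K$, $\CC_0$ and the exponents.

\subsection{Preliminary estimates}

If $\dive(\CC_0\nh v)=0$ in a ball $B_R\subset\Omega$, the interior Schauder
estimates and Korn's inequality give
\begin{equation}\label{schauder}
\|\nh v\|_{L^\infty(B_{R/2})}+R\|\nabla\nh v\|_{L^\infty(B_{R/2})}\le CR^{-d/2}\|\nh v\|_{L^2(B_R)}.
\end{equation}
In particular $\|\nh U\|_{C^1(K_1)}\le C\|\psi\|_{H^{-1/2}}$.

\begin{lm}\label{background}
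If $P\in L^2(\Omega;\Sym)$ is supported in $K$ and $\lambda>0$, then
\[
\|\GG P\|_{L^2(\Omega\setminus K_1)}\le C\|P\|_{L^1},\qquad
|\{|\nh\GG P|>\lambda\}|\le C\lambda^{-1}\|P\|_{L^1}.
\]
\end{lm}

\begin{proof}
Let $f\in L^2(\Omega;\RR^d)$ vanish on $K_1$, and let $v_f\in\tilde H$ satisfy
$\int\CC_0\nh v_f:\nh v=\int f\cdot v$ for all $v\in\tilde H$. By \eqref{G} and
\eqref{schauder},
$|\int f\cdot\GG P|=|\int P:\nh v_f|\le C\|P\|_{L^1}\|f\|_{L^2}$. This is the first
estimate.

The operator $T=\nh\GG$ is bounded and self-adjoint on $L^2(\Omega;\Sym)$. Let
$g\in L^2$ have mean zero and support in $\overline{B_r(x_0)}$, where $x_0\in K$, and
let $2r\le R\le d_0$. If $F\in L^2(\Omega;\Sym)$ vanishes in $B_R(x_0)$, then
\eqref{schauder} gives
\[
\Big|\int Tg:F\Big|=\Big|\int g:\big(TF-TF(x_0)\big)\Big|\le CrR^{-1-d/2}\|g\|_{L^1}\|F\|_{L^2}.
\]
Thus $\|Tg\|_{L^2(\Omega\setminus B_R(x_0))}\le CrR^{-1-d/2}\|g\|_{L^1}$. Summing over
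dyadic shells, we get $\|Tg\|_{L^1(\Omega\setminus B_{2r}(x_0))}\le C\|g\|_{L^1}$.

The cubes of the Calder\'on--Zygmund decomposition of $P$ at height $\lambda$ meet
$K$ and have volume at most $\|P\|_{L^1}/\lambda$. If $\lambda\ge C\|P\|_{L^1}$, their
diameters are at most $d_0/2$, so the last bound applies to each bad part and the
usual argument yields the second estimate. For smaller $\lambda$ that estimate holds
because $|\Omega|<\infty$.
\end{proof}

For $E\in L^\infty(\omega;\Sym)$ we define the corrector $w^E\in\tilde H$, its stress
$\sigma^E$ and its polarization $P^E$ by
\begin{gather}
\sigma^E=\CC\nh w^E+(\CC-\CC_0)E,\qquad \int_\Omega\sigma^E:\nh v\,dx=0\quad\text{for all }v\in H^1(\Omega;\RR^d),\label{corr}\\
P^E=(\CC-\CC_0)(E+\nh w^E)=\sigma^E-\CC_0\nh w^E.\notag
\end{gather}
Then $P^E$ vanishes outside $\omega$ and $w^E=\GG P^E$. Set
$\|E\|_*^2=\int_\omega(a+b)|E|^2\,dx$ and
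\[
[a]_p=\|a\|_{L^p(\omega)}+\delta^{1/p}\quad(1<p\le\infty),\qquad [a]_1=\delta\log^2\delta,
\]
and define $[b]_q$ in the same way. The first estimate below is the elastic version
of the energy estimate of \cite{CO}.

\begin{lm}\label{energy}
We have
\begin{equation}\label{en}
\int_\Omega\big(\CC\nh w^E:\nh w^E+\CC^{-1}\sigma^E:\sigma^E\big)dx+\int_\omega\frac{|P^E|^2}{a+b}\,dx\le C\|E\|_*^2 .
\end{equation}
If $|E|\le1$, $\frac1s=\frac12+\frac1{2p}$ and $\frac1t=\frac12+\frac1{2q}$, then
\begin{gather}
\|P^E\|_{L^1}+\|w^E\|_{L^2(\Omega\setminus K_1)}\le C\delta,\label{L1}\\
\|\sigma^E\|_{L^s(\Omega)}\le C(\delta[a]_p)^{1/2},\qquad\|\nh w^E\|_{L^t(\Omega)}\le C(\delta[b]_q)^{1/2}.\label{Lst}
\end{gather}
\end{lm}

\begin{proof}
Write $e=\nh w^E$, $\sigma=\sigma^E$ and $D=(\CC-\CC_0)E$. In $\omega$,
\[
(\CC-\CC_0)\CC^{-1}(\CC-\CC_0)=\CC-2\CC_0+\CC_0\CC^{-1}\CC_0\le C(a+b)\II .
\]
Since $D=\sigma-\CC e$ and $\int\sigma:e=0$, it follows that
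\[
\int_\Omega(\CC e:e+\CC^{-1}\sigma:\sigma)\,dx=\int_\omega\CC^{-1}D:D\,dx\le C\|E\|_*^2 .
\]
In $\omega$ we also have
\begin{equation}\label{point}
|e|^2\le b\,\CC e:e,\qquad|\sigma|^2\le a\,\CC^{-1}\sigma:\sigma,\qquad|P^E|\le|\sigma|+C|e| .
\end{equation}
This proves \eqref{en}. If $|E|\le1$, then $\|E\|_*^2\le\delta$, and \eqref{L1}
follows from the Cauchy--Schwarz inequality and Lemma \ref{background}.

On $\omega$, the bounds \eqref{Lst} follow from \eqref{point} and H\"older's
inequality. Outside $\omega$ we have $\sigma=\CC_0e$, so it suffices to estimate
$f=|e|\chi_{\Omega\setminus\omega}$. We know that $\int f^2\le C\delta$ and, by Lemma
\ref{background}, that $|\{f>\lambda\}|\le C\delta/\lambda$. Hence for
$1\le\tau\le2$
\[
\int_\Omega f^\tau dx\le\int_{\{f>1\}}f^2dx+\tau\int_0^1\lambda^{\tau-1}\min\{|\Omega|,C\delta/\lambda\}\,d\lambda .
\]
The right side is at most $C_\tau\delta$ if $\tau>1$, and at most
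$C\delta|\log\delta|$ if $\tau=1$. Take $\tau=s$ and $\tau=t$.
\end{proof}

\begin{lm}\label{local}
Assume that
\begin{equation}\label{range}
\frac1p+\frac1q\le\frac2{d-1},\qquad(d,p,q)\ne(3,1,\infty).
\end{equation}
If $|E|,|F|\le1$ and $\phi$ is a Lipschitz function supported in $K_1$, then
\[
\Big|\int_\Omega\phi\,\sigma^E:\nh w^F\,dx\Big|\le C\delta\,([a]_p[b]_q)^{1/4}\|\nabla\phi\|_{L^\infty}.
\]
\end{lm}

\begin{proof}
By \eqref{corr}, the extension $\sigma$ of $\sigma^E$ by zero is divergence free in
$\RR^d$. Let $w=\chi w^F$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $K_1$.
Lemma \ref{energy} and the inequality $\delta\le C[b]_q$ give
$\|\nh w\|_{L^t}\le C(\delta[b]_q)^{1/2}$. They also give
\[
\|\sigma:\nh w\|_{L^1}\le C\|\CC^{-1/2}\sigma^E\|_{L^2}\|\CC^{1/2}\nh w^F\|_{L^2}
+C\|\sigma^E\|_{L^2(\Omega\setminus K_1)}\|w^F\|_{L^2(\Omega\setminus K_1)}\le C\delta .
\]
Condition \eqref{range} says that $\frac1s+\frac1t\le\frac d{d-1}$ and
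$(d,s,t)\ne(3,1,2)$. The claim now follows from \eqref{Lst} and Theorem
\ref{divcurl}.
\end{proof}

\subsection{Definition of the elastic moment tensor}

We associate with the inclusion the tensor field $\MM_\omega$ given by
\begin{equation}\label{Mdef}
\MM_\omega(x)A:A'=A:P^{A'}(x),\qquad A,A'\in\Sym .
\end{equation}
It vanishes outside $\omega$ and is determined by $d(d+1)/2$ correctors. For the
$n$-th inclusion of a sequence we denote it by $\MM_n$.

\begin{lm}\label{polar}
Assume \eqref{range}. If $E\in L^\infty(\omega;\Sym)$ and $G$ is a Lipschitz
$\Sym$-valued function supported in $K_1$, then
\[
\Big|\int_\omega(P^E-\MM_\omega E):G\,dx\Big|\le C\delta\,([a]_p[b]_q)^{1/4}\|E\|_{L^\infty}\|\nabla G\|_{L^\infty}.
\]
\end{lm}

\begin{proof}
We use the reciprocity argument of \cite{CV}. By linearity we may take $G=\phi A$,
with $\phi$ scalar and $A\in\Sym$ constant. Since $\CC$ and $\CC_0$ are self-adjoint,
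\[
(P^E-\MM_\omega E):A=P^E:A-P^A:E=\sigma^A:\nh w^E-\sigma^E:\nh w^A\quad\text{a.e. in }\Omega .
\]
Multiply by $\phi$, integrate, and apply Lemma \ref{local} to both terms.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{end}

We first find exponents $(\tilde p,\tilde q)$ that satisfy \eqref{range} and
\begin{equation}\label{kappa}
([a_n]_{\tilde p}[b_n]_{\tilde q})^{1/4}\le C\kappa(\delta_n).
\end{equation}
In case (i) take $(1,1)$, and in case (iii) take $(\infty,1)$. In case (ii) let
$1/\tilde p=1/p+\theta/2$ and $1/\tilde q=1/q+\theta/2$. These two numbers are
positive and their sum is $2/(d-1)\le1$, so $\tilde p,\tilde q>1$. As
$|\omega_n|\le\delta_n$, H\"older's inequality bounds both $[a_n]_{\tilde p}$ and
$[b_n]_{\tilde q}$ by $(\Lambda+1)\delta_n^{\theta/2}$.

Subtracting the weak forms of \eqref{U} and \eqref{un}, we find that
$u_n-U=w_n^E=\GG P_n^E$ with $E=\nh U$. By \eqref{N},
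\begin{equation}\label{exact}
(u_n-U)(y)=\int_{\omega_n}P_n^{E}:\nh N(\cdot,y)\,dx .
\end{equation}
Apply Lemma \ref{polar} with the exponents $(\tilde p,\tilde q)$, taking for $G$ the
strain of a column of $N(\cdot,y)$ times a cutoff function that equals $1$ on $K$ and
is supported in $K_1$. With \eqref{kappa} this gives \eqref{quant}.

By \eqref{L1} the measures $\delta_n^{-1}\MM_n\,dx$ are bounded, so they converge
weakly$^*$ along a subsequence. For $\phi\in C(\overline\Omega)$, \eqref{en} yields
\[
\Big|\frac1{\delta_n}\int\phi\,\MM_n\,dx\Big|\le C\Big(\frac1{\delta_n}\int_{\omega_n}(a_n+b_n)\phi^2dx\Big)^{1/2}\longrightarrow C\|\phi\|_{L^2(d\mu)} .
\]
The limit is therefore $\MM\,d\mu$ with $\MM\in L^2(\Omega,d\mu)$. The products
$\nh U\otimes\nh N(\cdot,y)$, for $\|\psi\|_{H^{-1/2}}\le1$ and $y\in\partial\Omega$,
are bounded in $C^1(K_1)$. They form a relatively compact subset of $C(K)$, on which
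weak$^*$ convergence is uniform. Hence \eqref{quant} implies \eqref{rep}, with the
stated uniformity. \qed

\begin{rem}
Suppose that $1/p+1/q=2/(d-1)$ with $p,q>1$. If, in addition to \eqref{hyp} and
\eqref{mu}, one of the two norms in \eqref{hyp} tends to zero, then
$[a_n]_p[b_n]_q\to0$ and the same proof gives \eqref{rep} along a subsequence.
\end{rem}

\section{Properties of the elastic moment tensor}

The tensors $\CC_n-\CC_0$ and $\CC_0-\CC_0\CC_n^{-1}\CC_0$ are bounded in norm by
$C(a_n+b_n)\chi_{\omega_n}$. After a further extraction there are thus
$\MM^\pm\in L^\infty(\Omega,d\mu)$ such that, weakly$^*$,
\[
\delta_n^{-1}(\CC_n-\CC_0)\,dx\to\MM^+d\mu,\qquad
\delta_n^{-1}(\CC_0-\CC_0\CC_n^{-1}\CC_0)\,dx\to\MM^-d\mu .
\]
The next result extends \cite[Proposition 4.1]{BBFM}.

\begin{prop}
The tensor $\MM$ constructed above is fully symmetric and satisfies
$\MM^-\le\MM\le\MM^+$, $\mu$-a.e. In particular $\MM\in L^\infty(\Omega,d\mu)$.
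\end{prop}

\begin{proof}
Let $\phi\ge0$ be Lipschitz and supported in $K_1$, and let $A,A'\in\Sym$. Lemma
\ref{polar} with $E=A$ and $G=\phi A'$, together with \eqref{kappa}, shows that
$\int\phi\,(\MM_nA':A-\MM_nA:A')\,dx=o(\delta_n)$. This proves the symmetry. With
$e=\nh w_n^A$ and $\sigma=\sigma_n^A$, the definitions give the pointwise identities
\begin{align*}
\MM_nA:A&=(\CC_n-\CC_0)A:A-\CC_ne:e+\sigma:e\\
&=(\CC_0-\CC_0\CC_n^{-1}\CC_0)A:A+\CC_n^{-1}\sigma:\sigma-\sigma:e .
\end{align*}
By Lemma \ref{local}, $\int\phi\,\sigma:e\,dx=o(\delta_n)$. Multiply by
$\phi/\delta_n$, integrate, use that $\CC_ne:e$ and $\CC_n^{-1}\sigma:\sigma$ are
nonnegative, and let $n\to\infty$.
\end{proof}

\section{The case of thin tubular inclusions}

In this section we prove Theorem \ref{sharp}. Thus $d\ge3$, $\Omega=B_3(0)$ and
$\CC_0=\II$. We write $x=(x',z)\in\RR^{d-1}\times\RR$.

Condition \eqref{hyp} becomes stronger as $p$ and $q$ increase. If
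$1/p+1/q>2/(d-1)$, we may multiply both exponents by a common factor larger than $1$
to reach equality. So it suffices to treat two cases:
\begin{equation}\label{crit}
\frac1p+\frac1q=\frac2{d-1},\qquad1<p,q\le\infty,
\end{equation}
and $(d,p,q)=(3,1,\infty)$.

We detect the failure of \eqref{rep} through the quadratic form
\begin{equation}\label{Q}
Q(E)=\int_\omega P^E:E\,dx=\min_{v\in H^1}\Big\{\int_\omega(\CC-\II)(E+\nh v):(E+\nh v)\,dx+\int_\Omega|\nh v|^2dx\Big\}.
\end{equation}
The minimum is attained at $w^E$. The associated symmetric bilinear form is
$\int_\omega(\CC-\II)E:F-\int_\Omega\CC\nh w^E:\nh w^F$, so \eqref{en} gives
\begin{equation}\label{Qcont}
|Q(E)-Q(F)|\le C\|E-F\|_*\|E+F\|_* .
\end{equation}
If $H$ is harmonic in $\RR^d$, then $U=\nabla H$ solves \eqref{U}, up to an additive
constant, for a smooth $\psi$. By \eqref{G},
$\int_{\partial\Omega}\psi\cdot\GG P\,dS=-\int_\Omega P:\nh U\,dx$ for all $P$. Hence
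\[
\int_{\partial\Omega}\psi\cdot(u_n-U)\,dS=-Q_n(\nh U),\qquad
\int_{\partial\Omega}\nh N(x,y)\psi(y)\,dS_y=-\nh U(x)\quad(x\in K).
\]
Also $|u_n-U|\le C\delta_n$ on $\partial\Omega$, by \eqref{exact} and \eqref{L1}. By
dominated convergence, \eqref{rep} therefore implies
\begin{equation}\label{test}
\delta_n^{-1}Q_n(\nabla^2H)\to\int_\Omega\MM\nabla^2H:\nabla^2H\,d\mu\qquad\text{for every harmonic }H .
\end{equation}
We will contradict \eqref{test}.

\subsection{A tube with flared ends}

Assume \eqref{crit}. The inclusion will resemble a hydraulic line: a tube that is
negligible for $\mu$ carries a pressure and a flow, and couples two distant points.

\medskip\noindent{\bf First step: the geometry.}
Since $p,q>1$, we can fix $\eta>0$ so small that $k=(d-1)(1+\eta)$ and $l=d-1-\eta$
satisfy
\[
k<d,\qquad k/p<l,\qquad k/q<l .
\]
Define $\beta$ by $2\beta=l+k/p$. By \eqref{crit}, $2(d-\beta)=l+k/q$, and so
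$0<d-\beta<l$. Note also that $k-l=d\eta$.

Let $f$ be smooth and nondecreasing, with $f(u)=1$ for $u\le0$ and $f(u)=u$ for
$u\ge2$. For a small parameter $\rho=\rho_n\to0$ set
\[
r=\rho^{1+1/\eta},\qquad R(z)=rf\Big(\frac{|z|-1}r\Big),\qquad h=\frac\rho R,\qquad
\omega=\{|x'|<R(z)<4\rho\}.
\]
Then $|R^{(i)}|\le C_iR^{1-i}$ for all $i$, and $h\ge1/4$ in $\omega$. Let
$\omega'=\omega\cap\{|z|<1\}$. There $h=\rho^{-1/\eta}$, and
$|\omega'|=C\rho^{k/\eta}$. The set $\omega\setminus\omega'$ lies within distance
$C\rho$ of the points $\pm\ee_d$, and in it $R$ is comparable to $r+|z|-1$.
Consequently
\begin{equation}\label{int}
\int_{\omega'}h^\tau dx=C\rho^{(k-\tau)/\eta},\qquad
\int_{\omega\setminus\omega'}h^\tau dx\le C_\tau\rho^d\qquad(0\le\tau<d).
\end{equation}
In particular $\int_\omega h^k\le C$, and $\int_\omega h^\tau\le C\rho^d$ for
$0\le\tau\le l$.

\medskip\noindent{\bf Second step: a stress and a displacement.}
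Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let
$\varphi$ be smooth and compactly supported in the unit ball of $\RR^{d-1}$, with
$\varphi(\xi)=|\xi|^2/2$ for $|\xi|\le1/2$. Put
$\Phi=\chi(R/(2\rho))\,h^\beta R^2\varphi(x'/R)$ and
\[
\Sigma=\sum_{\substack{1\le i<j\le d\\(i,j)\ne(1,d)}}\Big(\partial_{jj}\Phi\,\ee_i\otimes\ee_i+\partial_{ii}\Phi\,\ee_j\otimes\ee_j-\partial_{ij}\Phi\,(\ee_i\otimes\ee_j+\ee_j\otimes\ee_i)\Big).
\]
This sum of Airy stresses is smooth, symmetric and divergence free. It vanishes
outside $\omega$, and $|\Sigma|+R|\nabla\Sigma|\le Ch^\beta$. Since the pair $(1,d)$
is omitted, $\Sigma:E_0=0$ for the unit matrix
\[
E_0=(\ee_1\otimes\ee_d+\ee_d\otimes\ee_1)/\sqrt2 .
\]
Where $R\le2\rho$ and $|x'|\le R/2$ we have $\Phi=h^\beta|x'|^2/2$, and so
\[
\Sigma=h^\beta\big((d-2)I_d+O(|x'|/R)\big),
\]
with $I_d$ the identity matrix. Thus there is $c_0>0$, independent of $\rho$, such
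that $\Sigma$ is invertible and $|\Sigma^{-1}|\le Ch^{-\beta}$ on
$\{R\le2\rho,\ |x'|\le c_0R\}$.

Let $\zeta\in C_c^\infty(\RR^{d-1})$ be supported in $\{|\xi|<c_0\}$, with integral
$1$, and set
\[
J=c_1\rho^d\,\chi(R/\rho)\,R^{1-d}\zeta(x'/R)\,\big(R'x'/R,\ 1\big).
\]
Without the factor $\chi$ this field is divergence free. Hence
\[
\dive J=c_1\rho^dR^{1-d}\zeta(x'/R)\,\partial_z[\chi(R/\rho)],
\]
which is supported where $\rho\le R\le2\rho$. We fix $c_1>0$ small, independently of
$\rho$, and write $\varsigma=\operatorname{sign}z$. Then
\begin{equation}\label{flux}
|\dive J|\le1,\qquad\int_\omega\varsigma\dive J\,dx=-2c_1\rho^d .
\end{equation}
For $\epsilon\in(0,1)$, to be chosen, let $\sigma=\epsilon^{-1}\Sigma$ and
$w=\epsilon\Sigma^{-1}J$, with $w=0$ outside the support of $J$. These fields are
smooth and $\sigma w=J$. Since $|J|/R+|\nabla J|\le Ch^d$, we have
\begin{equation}\label{sw}
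\sigma:\nh w=\dive J,\qquad|\sigma|\le C\epsilon^{-1}h^\beta,\qquad|\nh w|\le C\epsilon h^{d-\beta},
\end{equation}
with $C$ independent of $\rho$ and $\epsilon$.

\medskip\noindent{\bf Third step: the elasticity tensor.}
In $\omega$ let $X=E_0+\varsigma\nh w$, $Y=E_0+\sigma$ and $m=\epsilon h^l$, and
define
\[
a=1+\frac{|Y|^2}m,\qquad b=1+\frac{|X|^2}m,\qquad
\CC A=\frac{Y:A}{|X:Y|+m}\,Y+\frac1bA\quad(A\in\Sym).
\]
Then \eqref{ab} holds. Moreover
\begin{equation}\label{XY}
\CC X:X\le|X:Y|+m,\qquad\CC^{-1}Y:Y\le|X:Y|+m,
\end{equation}
the second inequality because $Y$ is an eigenvector of $\CC$.

Taking $v=w$ in \eqref{Q} we obtain
\[
Q(\varsigma E_0)\le\int_\omega\big(\CC X:X-1-2\varsigma E_0:\nh w\big)dx .
\]
For a lower bound on $Q(E_0)$, let $v$ be arbitrary and $Z=E_0+\nh v$. The functional
in \eqref{Q} is at least $\int_\omega(\CC Z:Z-1-2E_0:\nh v)\,dx$. We have
$\CC Z:Z\ge2Z:Y-\CC^{-1}Y:Y$, while $\sigma:E_0=0$ and
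$\int_\omega\sigma:\nh v\,dx=0$. Therefore
\[
Q(E_0)\ge\int_\omega\big(1-\CC^{-1}Y:Y\big)dx .
\]
By \eqref{flux} and \eqref{sw},
\[
X:Y=1+\varsigma E_0:\nh w+\varsigma\dive J\ge-|\nh w|,
\]
so that $|X:Y|\le X:Y+2|\nh w|$. Subtracting the two bounds, and using \eqref{XY} and
then \eqref{int}--\eqref{sw}, we get
\[
Q(\varsigma E_0)-Q(E_0)\le\int_\omega\big(2\varsigma\dive J+4|\nh w|+2m\big)dx\le(-4c_1+C\epsilon)\rho^d .
\]
We now fix $\epsilon$, independently of $\rho$, so that
\begin{equation}\label{gap}
Q(\varsigma E_0)-Q(E_0)\le-c_1\rho^d .
\end{equation}

\medskip\noindent{\bf Fourth step: conclusion.}
By \eqref{sw} and the choice of $\beta$, we have $a\le Ch^{k/p}$ and
$b\le Ch^{k/q}$. So \eqref{int} and $|\omega|\ge\rho^d/C$ give
\[
\|a\|_{L^p(\omega)}+\|b\|_{L^q(\omega)}\le C,\qquad\rho^d/C\le\delta\le C\rho^d,\qquad
\int_{\omega'}(a+b)\,dx=o(\rho^d).
\]
Thus \eqref{hyp} holds, and after extraction \eqref{mu} holds with $\mu$ supported in
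$\{\pm\ee_d\}$. The polynomials
\[
H_0=\frac{x_1z}{\sqrt2},\qquad H_1=\frac{3x_1z^2-x_1^3}{6\sqrt2}
\]
are harmonic, with $\nabla^2H_0=E_0$ and $\nabla^2H_1(\pm\ee_d)=\pm E_0$. Whatever
$\MM$ is, the right side of \eqref{test} takes the same value for $H_0$ and $H_1$. On
the other hand $\|\nabla^2H_1-\varsigma E_0\|_*^2=o(\delta_n)$, so \eqref{Qcont} and
\eqref{gap} give
\[
\limsup_{n\to\infty}\delta_n^{-1}\big(Q_n(\nabla^2H_1)-Q_n(\nabla^2H_0)\big)<0 .
\]
Hence \eqref{test} fails along every subsequence.

\subsection{A stiff fiber}\label{fiber}

Let $(d,p,q)=(3,1,\infty)$. We use the capacitary effect of thin fibers, which is
well known in homogenization; see \cite{BB}, and \cite{CS} for nonlocal limits in
elasticity. For $r=r_n\to0$ put
\[
\omega=\{|x'|<r,\ |z|<1\},\qquad a=\frac1{r^2|\log r|},\qquad b=1,\qquad\CC=a\II\ \text{ in }\omega .
\]
Then $\delta\sim2\pi/|\log r|$, conditions \eqref{hyp} and \eqref{mu} hold with $\mu$
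supported on the axis $\{x'=0\}$, and $Q\ge0$.

Let $\chi_r(x')$ equal $1$ for $|x'|\le r$ and $0$ for $|x'|\ge\sqrt r$, and be affine
in $\log|x'|$ in between. Then $\int|\nabla\chi_r|^2dx'=4\pi/|\log r|$. If $U$ is
smooth and $|U|\le1$ on the axis, the choice $v=-\chi_rU$ in \eqref{Q} shows that
\begin{equation}\label{upper}
\limsup_{n\to\infty}\delta_n^{-1}Q_n(\nh U)\le C,
\end{equation}
with $C$ independent of $U$.

Suppose that \eqref{test} holds along a subsequence. Apply it to the real and
imaginary parts of $\tau^{-1}e^{\tau(x_1+iz)}$, $\tau>0$, whose gradients have length
$1$ on the axis. There the Hessian of this function is $\tau e^{i\tau z}Z$, where
$Z=(\ee_1+i\ee_3)\otimes(\ee_1+i\ee_3)$. The two limits are nonnegative and their sum
is $\tau^2\operatorname{Re}\int\MM Z:\overline Z\,d\mu$. By \eqref{upper} this is
bounded in $\tau$, so it vanishes. In particular $Q_n(\nh U)=o(\delta_n)$ for
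$U=\nabla(e^{x_1}\cos z)$.

By Korn's inequality, the corresponding minimizers $v\in\tilde H$ in \eqref{Q} then
satisfy
\[
|\log r|\,\|v\|_{H^1(\Omega)}^2\to0,\qquad r^{-2}\int_\omega|\partial_z(U_3+v_3)|^2dx\to0 .
\]
Denote by a bar the mean over the disc $\{|x'|<r\}$. The standard planar inequality
$|\bar g|^2\le C|\log r|\,\|g\|^2_{H^1(\{|x'|<1\})}$ and the first limit give
$\bar v_3\to0$ in $L^2(-1,1)$. The second limit gives $(\bar U_3+\bar v_3)'\to0$ in
$L^2(-1,1)$. So $U_3(0,z)=-\sin z$ would be constant on $(-1,1)$, which is false. This
completes the proof of Theorem \ref{sharp}. \qed

\begin{rem}
The proof of Theorem \ref{main} applies to the conductivity equation once $\Sym$ and
$\nh$ are replaced by $\RR^d$ and $\nabla$. Theorem \ref{mixed} is then just Sobolev's
inequality on each plane, and in the planar case of Theorem \ref{divcurl} one uses
$|\bar\partial w|\le|\nabla w|$. So for $d=2$ the Neumann formula of \cite{CO} holds,
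for $\Omega$ and a background as in section 2, without the ordering and
integrability hypotheses (assumptions 3 and 4 there). Subsection \ref{fiber} also
applies, with $U$ the real and imaginary parts of $e^{\tau(x_1+iz)}$. It shows that
for $d=3$ assumption 4 cannot be dropped. We do not claim the rest of Theorem
\ref{sharp} for the scalar equation, where the maximum principle is available.
\end{rem}

\appendix

\section{A Korn--Sobolev type inequality}

The following is a mixed norm version of Strauss's inequality \cite{St}.

\begin{teo}\label{mixed}
For every $w\in C_c^\infty(\RR^3;\RR^3)$,
\[
\int_\RR\|w(\cdot,z)\|_{L^2(\RR^2)}\,dz\le C\|\nh w\|_{L^1(\RR^3)} .
\]
\end{teo}

\begin{proof}
For $\xi\in S^2$ let $\pi_\xi$ be the orthogonal projection onto $\xi^\perp$, and let
$X_\xi f(y)=\int_\RR f(y+u\xi)\,du$ for $y\in\xi^\perp$. We first show that if
$F\subset\RR^3$ is compact, with horizontal sections $F_z$, and $\Theta\subset S^2$ is
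a cap, then
\begin{equation}\label{proj}
\int_\RR|F_z|^{1/2}dz\le\frac C{|\Theta|^2}\int_\Theta|\pi_\xi F|\,d\xi .
\end{equation}
We use the energy method for projections, as in \cite{Ma}. Write $|F_z|=\pi r(z)^2$.
Let $f(x',z)=\chi_F(x',z)/r(z)$ where $r(z)>0$, and $f=0$ elsewhere. The mass
$m=\int f\,dx=\pi\int r\,dz$ is $\sqrt\pi$ times the left side of \eqref{proj}. The
integral of $(|x'-y'|^2+(z-\zeta)^2)^{-1}$ over $y'\in F_\zeta$ is largest when
$F_\zeta$ is a disc centered at $x'$, so it is at most
$\pi\log(1+r(\zeta)^2/(z-\zeta)^2)$. By symmetry in the two variables,
\begin{align*}
I:=\iint\frac{f(x)f(y)}{|x-y|^2}\,dx\,dy
&\le2\pi^2\iint_{0<r(z)\le r(\zeta)}\frac{r(z)}{r(\zeta)}\log\Big(1+\frac{r(\zeta)^2}{(z-\zeta)^2}\Big)dz\,d\zeta\\
&\le4\pi^3\int r(\zeta)\,d\zeta=4\pi^2m,
\end{align*}
where we used $\int_\RR\log(1+u^{-2})\,du=2\pi$. Polar coordinates give
$\int_{S^2}\|X_\xi f\|_{L^2}^2\,d\xi=2I$. Since $X_\xi f$ has integral $m$ and is
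supported in $\pi_\xi F$, we have $m\le|\pi_\xi F|^{1/2}\|X_\xi f\|_{L^2}$.
Integrating over $\Theta$ and using the Cauchy--Schwarz inequality, we obtain
$m^2|\Theta|^2\le8\pi^2m\int_\Theta|\pi_\xi F|\,d\xi$. This proves \eqref{proj}.

Cover $S^2$ by finitely many closed caps $\Theta_j$ such that $\xi\cdot\xi'\ge1/2$
for $\xi,\xi'\in\Theta_j$. For $k\in\mathbb Z$ consider the compact sets
$F^{jk}=\{|w|\ge2^k,\ w/|w|\in\Theta_j\}$. If $\xi\in\Theta_j$, then
$w\cdot\xi\ge2^{k-1}$ on $F^{jk}$. The derivative of $w\cdot\xi$ in the direction
$\xi$ is $(\nh w)\xi\cdot\xi$, so $X_\xi|\nh w|\ge2^{k-1}$ on $\pi_\xi F^{jk}$. Hence
\[
\sum_k2^k|\pi_\xi F^{jk}|\le4\int_{\xi^\perp}X_\xi|\nh w|=4\|\nh w\|_{L^1},\qquad\xi\in\Theta_j .
\]
Finally $|w|\le\sum_{j,k}2^k\chi_{F^{jk}}$, so that
$\|w(\cdot,z)\|_{L^2}\le\sum_{j,k}2^k|F^{jk}_z|^{1/2}$. Integrate in $z$ and apply
\eqref{proj} to each pair $F^{jk}$, $\Theta_j$.
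\end{proof}

\section{A div-curl type inequality}

\begin{teo}\label{divcurl}
Let $s,t\in[1,2]$ satisfy $\frac1s+\frac1t\le\frac d{d-1}$ and $(d,s,t)\ne(3,1,2)$.
Let $\sigma\in L^2(\RR^d;\Sym)$ and $w\in H^1(\RR^d;\RR^d)$ be supported in a ball
$B$, with $\dive\sigma=0$ in $\RR^d$. Then for every Lipschitz function $\phi$
\[
\Big|\int_{\RR^d}\phi\,\sigma:\nh w\,dx\Big|\le C\|\nabla\phi\|_{L^\infty}\Big(\|\sigma\|_{L^s}\,\|\nh w\|_{L^t}\,\|\sigma:\nh w\|_{L^1}\Big)^{1/2},
\]
where $C$ depends only on $d$, $s$, $t$ and $B$.
\end{teo}

For $d=2$ we need the following facts about the analytic capacity $\gamma$ of compact
subsets of the complex plane. It is monotone, $\gamma(F)\le\mathcal H^1(F)$, and
$\gamma(F)\ge\frac14\operatorname{diam}F$ if $F$ is connected; see
\cite[Chapter 1]{To14}. Tolsa \cite{To03} proved that, with an absolute constant,
\begin{equation}\label{tolsa}
\gamma(F\cup F')\le C(\gamma(F)+\gamma(F')),\qquad\gamma(F)\le C\sup\nu(F),
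\end{equation}
where the supremum is over the positive measures $\nu$ on $F$ such that
$|\frac1z*\nu|\le1$ almost everywhere in the plane.

\begin{proof}[Proof of Theorem \ref{divcurl}]
By mollification we may assume that $\sigma$ and $w$ are smooth, after enlarging $B$.
We also assume $\|\nabla\phi\|_{L^\infty}=1$. Put $f=\sigma:\nh w=\dive(\sigma w)$. It
suffices to prove that
\begin{equation}\label{goal}
\Big|\int\phi f\,dx\Big|\le C\big(\ell\,\|f\|_{L^1}+\ell^{-1}\|\sigma\|_{L^s}\|\nh w\|_{L^t}\big)\qquad\text{for all }\ell>0,
\end{equation}
and then to optimize in $\ell$.

\medskip\noindent{\bf The case $d\ge3$.}
Let $g_i(z)=\|\sigma\|_{L^s(\{x_i=z\})}$ and $h_i(z)=\|w\|_{L^{s'}(\{x_i=z\})}$, where
$1/s+1/s'=1$. We claim that
\begin{equation}\label{gh}
\int_\RR g_i\,dz\le C\|\sigma\|_{L^s},\qquad\int_\RR h_i\,dz\le C\|\nh w\|_{L^t} .
\end{equation}
The first bound is H\"older's inequality. For the second, our hypotheses give
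$s'<\infty$ and $\frac1{s'}\ge\frac1t-\frac1{d-1}$. If $t>1$, it follows from Sobolev's
inequality on each hyperplane and Korn's inequality in $L^t(\RR^d)$. If $t=1$, then
necessarily $d=3$ and $s=2$, and it is Theorem \ref{mixed}.

In each interval $I_k=(k\ell,(k+1)\ell)$ choose a point $z_{ik}$ at which both $g_i$
and $h_i$ are at most three times their means over $I_k$. The hyperplanes
$\{x_i=z_{ik}\}$ cut $\RR^d$ into boxes with sides at most $2\ell$. Let $\tilde\phi$ be
equal on each box to the value of $\phi$ at its center. Then
$|\phi-\tilde\phi|\le C\ell$, and the jumps of $\tilde\phi$ across faces are at most
$C\ell$. The divergence theorem on each box gives
\[
\Big|\int\tilde\phi f\,dx\Big|\le C\ell\sum_{i,k}g_i(z_{ik})h_i(z_{ik})\le\frac C\ell\sum_i\int_\RR g_i\,dz\int_\RR h_i\,dz .
\]
With \eqref{gh} this proves \eqref{goal}.

\medskip\noindent{\bf The case $d=2$.}
By H\"older's inequality it is enough to treat $s=t=1$. We may assume $w\ne0$, and we
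set $\lambda=\|\nh w\|_{L^1}/\ell$. Regard $w=w_1+iw_2$ as a complex function. With
$e=\nh w$ we have $2\bar\partial w=e_{11}-e_{22}+2ie_{12}$, so
$|\bar\partial w|\le|\nh w|$. Also $w=\frac1{\pi z}*\bar\partial w$.

The set $\{|w|\ge\lambda\}$ is covered by the four compact sets
$F_k=\{\operatorname{Re}(i^kw)\ge\lambda/2\}$. If $\nu$ is a positive measure on $F_k$
with $|\frac1z*\nu|\le1$ almost everywhere, Fubini's theorem gives
$\frac\lambda2\nu(F_k)\le|\int w\,d\nu|\le\|\nh w\|_{L^1}$. So \eqref{tolsa} yields
\begin{equation}\label{cap}
\gamma(\{|w|\ge\lambda\})\le C\ell,
\end{equation}
a case of the weak type capacitary inequality for the Cauchy transform \cite{To14}.

Let $g=\lambda/\max\{\lambda,|w|\}$, and let $D(x,y)$ be the infimum of
$\int_\Gamma g\,d\mathcal H^1$ over the polygonal paths $\Gamma$ from $x$ to $y$. Such
a path is covered by $\{|w|\ge\lambda\}$ and by the compact set
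$\Gamma\cap\{|w|\le\lambda\}$, whose length is at most $\int_\Gamma g\,d\mathcal H^1$.
Since $|x-y|\le4\gamma(\Gamma)$, semiadditivity and \eqref{cap} give an absolute
constant $C_1$ such that
\begin{equation}\label{metric}
|x-y|\le C_1\big(D(x,y)+\ell\big)\qquad\text{for all }x,y\in\RR^2 .
\end{equation}
Define $\tilde\phi(x)=\inf_y\{\phi(y)+C_1D(x,y)\}$. By \eqref{metric},
$\phi-C_1\ell\le\tilde\phi\le\phi$. Moreover
$|\tilde\phi(x)-\tilde\phi(y)|\le C_1D(x,y)$. As $g$ is continuous and at most $1$,
the function $\tilde\phi$ is Lipschitz and $|\nabla\tilde\phi|\le C_1g$ almost
everywhere. Since $g|w|\le\lambda$,
\[
\Big|\int\phi f\,dx\Big|\le C_1\ell\|f\|_{L^1}+\Big|\int\sigma w\cdot\nabla\tilde\phi\,dx\Big|
\le C_1\ell\|f\|_{L^1}+C_1\lambda\|\sigma\|_{L^1} .
\]
This is \eqref{goal}.
\end{proof}

\end{document}
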